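# A short proof of adaptive posterior contraction for Faber–Schauder priors on a periodic drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Meulen, Schauer and van Waaij proved that a randomly truncated and scaled Faber–Schauder prior on the drift of a periodic diffusion gives the adaptive posterior contraction rate $(T/\log T)^{-\beta/(1+2\beta)}$. We give a short, self-contained proof. One application of Itô's formula and one of Bessel's inequality place the log-likelihood between two parabolas, and the theorem then follows from Bayes' formula. No general contraction theorem, tests, entropy, local time or ergodic theory is used. The proof also makes the result uniform over smoothness balls.

## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb T)$. We observe $X^T=(X_t)_{0\le t\le T}$, a weak solution of
$$dX_t=b_0(X_t)\,dt+dW_t,\qquad X_0=x_0,$$
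where $b_0$ is 1-periodic. The posterior of a prior $\Pi$ is
$$\Pi(A\mid X^T)=\frac{\int_A p_b\,\Pi(db)}{\int p_b\,\Pi(db)},\qquad p_b=\exp\Big(\int_0^T b(X_t)\,dX_t-\frac12\int_0^T b(X_t)^2\,dt\Big).$$

**The basis.** On $[0,1]$, the Faber–Schauder functions are $\psi_1(x)=|1-2x|$ and
$$\psi_{2^j+k}(x)=\big(1-|2^{j+1}x-2k+1|\big)_+,\qquad j\ge0,\quad 1\le k\le 2^j.$$
They are extended periodically. Their levels are $\ell(1)=0$ and $\ell(2^j+k)=j$. Let
$$V_r=\operatorname{span}\{\psi_i:\ell(i)\le r\}=\operatorname{span}\{\psi_i:i\le 2^{r+1}\}.$$
For $\beta,L>0$, the smoothness ball is
$$\mathcal H(\beta,L)=\Big\{\sum_i z_i\psi_i:\ |z_i|\le L2^{-\beta\ell(i)}\text{ for all }i\Big\}.$$

**The prior.** The prior $\Pi$ is the law of
$$S\sum_{i\le 2^{R+1}}Z_i\psi_i,$$
where $R$, $S$ and the centred Gaussian sequence $(Z_i)$ are independent. The covariances $A_{ii'}=EZ_iZ_{i'}$ satisfy one of the following two conditions.

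- **(A)** $A$ is diagonal and $A_{ii}=2^{-2\alpha\ell(i)}$, for some $\alpha>0$.
- **(B)** $c_12^{-\ell(i)}\le A_{ii}\le c_22^{-\ell(i)}$, and $|A_{ii'}|\le c_32^{-3(\ell(i)+\ell(i'))/2}$ for $i\ne i'$, where $0<3c_3<c_1<c_2$. In this case $\alpha=1/2$.

The truncation level and the scale satisfy both of the following.

- **(R)** For some $a_1,a_2>0$ and all large $r$, $P(R=r)\ge e^{-a_1r2^r}$ and $P(R>r)\le e^{-a_2r2^r}$.
- **(S)** For some $0<p_1<p_2$ and $q>0$ with $p_1\ge q(\alpha-\beta)$, and all large $x$, $P(x^{p_1}\le S\le x^{p_2})\ge e^{-x^q}$.

**Theorem.** *Let $\beta,L>0$ and $\varepsilon_T=(T/\log T)^{-\beta/(1+2\beta)}$. Assume (R), (S), and either (A) or (B). There are constants $M,C,T_1$, depending only on $\beta$, $L$ and the prior, such that*
$$E_{b_0}\,\Pi\big(b:\|b-b_0\|\ge M\varepsilon_T\mid X^T\big)\le\frac{C}{\log T}$$
*for all $T\ge T_1$, all $b_0\in\mathcal H(\beta,L)$ and all $x_0$.*

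## 2. Earlier work and what is new

The main theorem of van der Meulen, Schauer and van Waaij [1, Theorem 9] states that this expectation tends to zero for each fixed $b_0$, when $M$ is replaced by any $M_T\to\infty$ and $p_1>q|\alpha-\beta|$. The theorem above contains it, for every $\beta>0$ and under both covariance conditions.

The proof in [1] is the only earlier proof of that statement that I know. It has four ingredients:

1. the general contraction theorem for Brownian semimartingale models of van der Meulen, van der Vaart and van Zanten [2];
2. a uniform law of large numbers for periodic local time, quoted from Schauer and van Zanten (see [3] for mean-zero drifts);
3. local entropy bounds for the spaces $V_r$;
4. a small-ball estimate under (A), transferred to (B) by a Schur-complement argument and Anderson's inequality.

Related papers shorten or replace some of these steps. Van Waaij and van Zanten [4] verify the prior conditions concisely for orthonormal bases, and then also apply [2]. Nickl and Ray [5] avoid local time by proving concentration of the Gram matrix on wavelet spaces, using the invariant measure and the Poisson equation. They combine this with a general contraction theorem. Their results hold in any dimension, but concern Lipschitz drifts and a different prior, and have a larger logarithmic factor. Giordano and Ray [6] treat reversible diffusions by constructing plug-in tests.

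**What is new here is the proof.** Lemma 1 below, followed by a direct estimate in Bayes' formula, replaces ingredients 1–3. The lemma rests on two observations.

- The Gram matrix need only be bounded above and below, so its limit need not be identified. An explicit kernel that depends only on a bound for $|b_0|$ can therefore replace the Poisson equation.
- Bessel's inequality bounds the resulting martingale error, in second moment, on any finite-dimensional space of continuous functions. In particular, we may adjoin $b_0$ to the space, so there is no separate bias term in the likelihood.

Ingredient 4 becomes a lower bound for a Gaussian density on a cube, which handles (A) and (B) together. The only outside tools are textbook stochastic calculus and linear algebra. We do not reprove the contraction theorem for arbitrary sieves [1, Theorem 3], since it is not needed.

Several ideas are borrowed. The sieves $V_r$ are those of [1, 4]. Studying the Gram matrix through Itô's formula follows [5]. Bounding a posterior by uniform likelihood-ratio estimates is the approach of Shen and Wasserman [7]. The treatment of the complement of the sieve is standard [8].

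## 3. The likelihood on a finite-dimensional space

Write
$$I(f)=\int_0^Tf(X_t)\,dW_t,\qquad J(f)=\int_0^Tf(X_t)\,dt.$$
On a finite-dimensional space of functions we define stochastic integrals on a basis and extend them linearly. Thus $I$ is linear in $f$ on each sample path.

**Lemma 1.** *Let $B>0$ and suppose $|b_0|\le B$. There are constants $0<c_0\le C_0$ and $T_0$, depending only on $B$, with the following property. For every $T\ge T_0$ and every finite-dimensional subspace $F\subset C(\mathbb T)$, there is a random variable $\xi\ge0$ such that*
$$E\xi^2\le(C_0+1)\,T\dim F$$
*and, almost surely, for all $f\in F$,*
$$|I(f)|\le\xi\|f\|,\qquad (c_0T-\xi)\|f\|^2\le J(f^2)\le(C_0T+\xi)\|f\|^2.$$

*Proof.* Put $\lambda=4B$ and
$$G(y)=\frac{\cosh\big(\lambda(y-\frac12)\big)}{\lambda\sinh(\lambda/2)},\qquad 0\le y\le1.$$
Then
$$G''=\lambda^2G,\qquad G(0)=G(1),\qquad G'(1)=-G'(0)=1,\qquad |G'|\le\min(1,\lambda G).$$
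For $g\in C(\mathbb T)$, define
$$u(x)=\int_{x-1}^xG(x-y)g(y)\,dy,\qquad Kg(x)=\int_{x-1}^xG'(x-y)g(y)\,dy.$$
Differentiation gives $u'=Kg$ and $u''=\lambda^2u-2g$. Itô's formula for $u(X_t)$ therefore reads
$$J(g)-I(Kg)=J\big(\tfrac12\lambda^2u+b_0u'\big)+u(X_0)-u(X_T).\tag{1}$$
Let $(e_i)$ be an orthonormal basis of $F$. Both sides of (1) are linear in $g$. Hence, almost surely, (1) holds simultaneously for all $g$ in the span of the products $e_ie_j$.

Take $g=f^2$ with $f\in F$. Since $g\ge0$,
$$G(\tfrac12)\|f\|^2\le u\le G(0)\|f\|^2,\qquad |b_0u'|\le B\lambda u=\tfrac14\lambda^2u.$$
So the integrand on the right of (1) lies between $\frac14\lambda^2u$ and $\frac34\lambda^2u$, and $|u(X_0)-u(X_T)|\le G(0)\|f\|^2$. Set $c_0=\lambda^2G(\frac12)/8$, $C_0=\lambda^2G(0)$ and $T_0=G(0)/c_0$. For $T\ge T_0$ we obtain
$$c_0T\|f\|^2\le J(f^2)-I\big(K(f^2)\big)\le C_0T\|f\|^2.\tag{2}$$

Now define
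$$\xi^2=\sum_iI(e_i)^2+\sum_{i,j}I\big(K(e_ie_j)\big)^2.$$
For $f=\sum_if_ie_i$, the Cauchy–Schwarz inequality gives $|I(f)|\le\xi\|f\|$ and
$$\big|I\big(K(f^2)\big)\big|=\Big|\sum_{i,j}f_if_j\,I\big(K(e_ie_j)\big)\Big|\le\xi\|f\|^2.$$
Together with (2), this proves the almost sure bounds.

It remains to bound $E\xi^2$. All integrands are bounded, so the stochastic integrals have mean zero. The Itô isometry and the expectation of (2) give
$$EI(e_i)^2=EJ(e_i^2)\le C_0T.$$
Next, $K(e_ie_j)(x)$ is the inner product in $L^2[x-1,x]$ of $e_j$ with the function $G'(x-\cdot)\,e_i$, whose norm is at most 1. By Bessel's inequality, $\sum_j\big(K(e_ie_j)(x)\big)^2\le1$ for every $x$. The Itô isometry then gives
$$\sum_jEI\big(K(e_ie_j)\big)^2\le T.$$
Summing the last two displays over $i$ completes the proof. ∎

## 4. Prior mass near the truth

Fix $b_0=\sum_iz_i\psi_i\in\mathcal H(\beta,L)$, and put $B=L/(1-2^{-\beta})$. From now on, all constants and all thresholds for "large" depend only on $\beta$, $L$ and the prior. The value of $C$ may change from line to line.

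The functions $\psi_i$ of any one level are nonnegative and sum to at most 1. Summing over levels gives
$$\|b_0\|_\infty\le B,\qquad \Big\|b_0-\sum_{i\le n}z_i\psi_i\Big\|_\infty\le Bn^{-\beta}\quad\text{for }n=2^{r+1}.\tag{3}$$
In particular, $b_0$ is bounded and continuous. By Girsanov's theorem, the diffusion exists and is unique in law.

**Lemma 2.** *For all large $r$, with $n=2^{r+1}$,*
$$\Pi\big(b\in V_r:\|b-b_0\|_\infty\le(B+1)n^{-\beta}\big)\ge e^{-Cn\log n}.$$

*Proof.* Let $Y_i=2^{\alpha\ell(i)}Z_i$, and let $\Sigma$ be the covariance matrix of $Y=(Y_1,\dots,Y_n)$. Under (A), $\Sigma$ is the identity. Under (B), its diagonal entries lie in $[c_1,c_2]$, and $|\Sigma_{ii'}|\le c_32^{-\ell(i)-\ell(i')}$ for $i\neq i'$. Its off-diagonal part thus has Frobenius norm at most
$$c_3\sum_{i\ge1}4^{-\ell(i)}=3c_3<c_1.$$
In both cases the eigenvalues of $\Sigma$ are bounded away from $0$ and $\infty$, uniformly in $n$. Hence the Gaussian density of $Y$ is at least $e^{-Cn}$ on $[-L-1,L+1]^n$.

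Fix $s\in[n^{p_1/q},n^{p_2/q}]$. Put $y_i=2^{\alpha\ell(i)}z_i/s$ and $h=n^{-1-\beta-p_2/q}\le1$. Since $\alpha-\beta\le p_1/q$, we have $|y_i|\le Ln^{p_1/q}/s\le L$ for $i\le n$. Therefore
$$P\Big(\max_{i\le n}|Y_i-y_i|\le h\Big)\ge(2h)^ne^{-Cn}\ge e^{-C'n\log n}.$$
On this event, $|sZ_i-z_i|\le sh\le n^{-1-\beta}$ for all $i\le n$. By (3),
$$\Big\|s\sum_{i\le n}Z_i\psi_i-b_0\Big\|_\infty\le(B+1)n^{-\beta}.$$
Finally, (S) with $x=n^{1/q}$ gives $P(n^{p_1/q}\le S\le n^{p_2/q})\ge e^{-n}$, and (R) gives $P(R=r)\ge e^{-Cn\log n}$. By independence, the three lower bounds multiply. ∎

## 5. Proof of the theorem

The likelihood ratio is
$$\Lambda(b)=p_b/p_{b_0}=\exp\Big(I(b-b_0)-\tfrac12J\big((b-b_0)^2\big)\Big).$$
The prior is carried by $\bigcup_rV_r$. On each $V_r$, $\Lambda$ is continuous in $b$, and so it is jointly measurable in $b$ and the path. For fixed $b$, $\Lambda(b)$ is the terminal value of a positive local martingale started at 1, so $E\Lambda(b)\le1$. By Tonelli's theorem,
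$$E\int_A\Lambda\,d\Pi\le\Pi(A)\quad\text{for every Borel set }A.\tag{4}$$
In particular, $0<\int\Lambda\,d\Pi<\infty$ almost surely, so the posterior is well defined.

**Step 1: choose the spaces.** Let $T$ be large. Put $N=(T/\log T)^{1/(1+2\beta)}$ and $\varepsilon=\varepsilon_T=N^{-\beta}$, so that $T\varepsilon^2=N\log T$. Let $r$ be the least integer with $(B+1)2^{-(r+1)\beta}\le\varepsilon$. Then $2^r\asymp N$ and $r2^r\asymp T\varepsilon^2$. By Lemma 2, there is a constant $\kappa>0$ such that
$$U=\{b\in V_r:\|b-b_0\|\le\varepsilon\}\quad\text{satisfies}\quad\Pi(U)\ge e^{-\kappa T\varepsilon^2}.$$
Put $D=\kappa+C_0+1$. By (R), if $k$ is a large enough fixed positive integer, then $m=r+k$ satisfies
$$\Pi(V_m^c)\le e^{-a_22^kr2^r}\le e^{-(D+1)T\varepsilon^2}.\tag{5}$$

**Step 2: bound the likelihood.** Apply Lemma 1 to $F=V_m+\mathbb Rb_0$, whose dimension is at most $CN$. Let $\Omega=\{\xi\le T\varepsilon\}$. By Markov's inequality,
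$$P(\Omega^c)\le\frac{CTN}{T^2\varepsilon^2}=\frac C{\log T}.\tag{6}$$
We may assume $\varepsilon\le c_0/2$. On $\Omega$, Lemma 1 shows that every $b\in V_m$ satisfies
$$-t-C_0t^2\ \le\ \frac{\log\Lambda(b)}{T\varepsilon^2}\ \le\ t-\frac{c_0}4t^2,\qquad\text{where }t=\frac{\|b-b_0\|}{\varepsilon}.\tag{7}$$

**Step 3: apply Bayes' formula.** On $\Omega$, integrating the lower bound in (7) over $U$ gives $\int\Lambda\,d\Pi\ge e^{-DT\varepsilon^2}$. Choose $M$ so that $t-c_0t^2/4\le-(D+1)$ for all $t\ge M$. On $\Omega$, the upper bound in (7) now gives
$$\Pi\big(\|b-b_0\|\ge M\varepsilon\text{ or }b\notin V_m\mid X^T\big)\le e^{DT\varepsilon^2}\Big(e^{-(D+1)T\varepsilon^2}+\int_{V_m^c}\Lambda\,d\Pi\Big).$$
Outside $\Omega$, bound the left side by 1. Taking expectations and using (4), (5) and (6), we get
$$E\,\Pi\big(\|b-b_0\|\ge M\varepsilon\text{ or }b\notin V_m\mid X^T\big)\le\frac C{\log T}+2e^{-T\varepsilon^2}.\tag{8}$$
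Since $T\varepsilon^2\ge\log T$, the theorem follows. ∎

## 6. Two by-products

Neither of these is used in the proof above.

### Stronger norms

**Corollary.** *For $2\le p\le\infty$, the theorem also holds in the $L^p$-norm, with rate*
$$(T/\log T)^{-(\beta-1/2+1/p)/(1+2\beta)}.$$

*Proof.* An affine function on an interval of length $h$, with end values $v$ and $w$, has squared $L^2$-norm
$$h(v^2+vw+w^2)/3\ge h\max(v^2,w^2)/4.$$
Elements of $V_m$ are affine on the dyadic intervals of length $2^{-m-1}$. Hence $\|f\|_\infty\le CN^{1/2}\|f\|$ for all $f\in V_m$.

Let $b\in V_m$ with $\|b-b_0\|<M\varepsilon$. Apply this inequality to $f=b-\sum_{i\le2^{r+1}}z_i\psi_i$ and use (3). This gives $\|b-b_0\|_\infty\le CN^{1/2}\varepsilon$, and so
$$\|b-b_0\|_p\le\|b-b_0\|^{2/p}\,\|b-b_0\|_\infty^{1-2/p}\le CN^{1/2-1/p}\varepsilon.$$
Now apply (8). ∎

This contains [1, Theorem 10]. For $p>2$ it lowers the exponent of $\log T$ from $(2\beta-2\beta/p)/(1+2\beta)$ to $(\beta-1/2+1/p)/(1+2\beta)$.

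### The Ornstein–Uhlenbeck prior

Condition (B) was introduced in [1] for the Faber–Schauder coefficients of the periodic Ornstein–Uhlenbeck process. Its covariance at lag $h\in[0,1]$ is
$$\frac{\sigma^2}{2\gamma}\,\frac{e^{-\gamma h}+e^{-\gamma(1-h)}}{1-e^{-\gamma}},$$
and [1] treats $0<\gamma\le3/2$. This restriction is unnecessary.

**Proposition.** *The theorem and the corollary hold for these coefficients, with $\alpha=1/2$, for all $\gamma,\sigma>0$.*

*Proof.* Conditions (A) and (B) were used only to bound the eigenvalues of $\Sigma$ in Lemma 2, so it suffices to prove those bounds.

The covariance above equals $\frac{\sigma^2}2G(h)$ with $\lambda=\gamma$. Integration by parts gives $\int_0^1(G'f'+\gamma^2Gf)=2f(0)$ for $f\in H^1(\mathbb T)$. So the covariance is the reproducing kernel of $H=H^1(\mathbb T)$ with the norm $\|f\|_H^2=\sigma^{-2}(\|f'\|^2+\gamma^2\|f\|^2)$.

Write $f=\sum_i2^{-\ell(i)/2}y_i(f)\psi_i$. Each $y_i$ is a finite linear combination of point evaluations. The derivatives $\psi_i'$, $i\ge2$, are multiples of the Haar functions, with $\|\psi_i'\|^2=4\cdot2^{\ell(i)}$. Also $\psi_1'=-\psi_2'$. Hence
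$$\|f\|_H^2\asymp f(0)^2+\|f'\|^2=y_1^2+4(y_2-y_1)^2+4\sum_{i\ge3}y_i^2\asymp\sum_iy_i^2.$$
Thus $f\mapsto(y_i(f))_i$ is an isomorphism of $H$ onto $\ell^2$. For $v\in\mathbb R^n$, the reproducing property shows that $v^\top\Sigma v$ is the squared norm of the functional $\sum_{i\le n}v_iy_i$ on $H$. Therefore $v^\top\Sigma v\asymp|v|^2$, uniformly in $n$. ∎

## References

[1] F. van der Meulen, M. Schauer and J. van Waaij, Adaptive nonparametric drift estimation for diffusion processes using Faber–Schauder expansions. *Stat. Inference Stoch. Process.* 21 (2018), 603–628. Theorem numbers refer to arXiv:1612.05124.

[2] F. van der Meulen, A. van der Vaart and H. van Zanten, Convergence rates of posterior distributions for Brownian semimartingale models. *Bernoulli* 12 (2006), 863–888.

[3] Y. Pokern, A. Stuart and H. van Zanten, Posterior consistency via precision operators for Bayesian nonparametric drift estimation in SDEs. *Stochastic Process. Appl.* 123 (2013). arXiv:1202.0976.

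[4] J. van Waaij and H. van Zanten, Full adaptation to smoothness using randomly truncated series priors with Gaussian coefficients and inverse gamma scaling. *Statist. Probab. Lett.* 123 (2017). arXiv:1609.01577.

[5] R. Nickl and K. Ray, Nonparametric statistical inference for drift vector fields of multi-dimensional diffusions. *Ann. Statist.* 48 (2020). arXiv:1810.01702.

[6] M. Giordano and K. Ray, Nonparametric Bayesian inference for reversible multi-dimensional diffusions. *Ann. Statist.* 50 (2022). arXiv:2012.12083.

[7] X. Shen and L. Wasserman, Rates of convergence of posterior distributions. *Ann. Statist.* 29 (2001), 687–714.

[8] S. Ghosal, J. K. Ghosh and A. van der Vaart, Convergence rates of posterior distributions. *Ann. Statist.* 28 (2000), 500–531.
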